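\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{Proof}[1]{\noindent\textbf{#1}}{\hfill$\square$\medskip}

\begin{document}

\title{Half-flatness and the Monge-Amp\`ere property in 4D:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berjawi, Ferapontov, Kruglikov and Novikov showed by computer algebra that a non-degenerate second-order PDE in 4D is of Monge-Amp\`ere type if its characteristic conformal structure is half-flat on all solutions. We give a short self-contained proof by hand. Adding the fourth power of a null linear form to the jet of a solution, and looking at one component of the curvature, we find that the equation is completely exceptional. An explicit integrating factor then turns it into a linear combination of minors of the Hessian.
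\end{abstract}

%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Consider a scalar equation
\begin{equation}\label{F}
F(x,u,Du,D^2u)=0
\end{equation}
for a function $u$ of $x=(x_1,\dots,x_d)$, and write $U=D^2u=(u_{\alpha\beta})$ for the Hessian matrix. The function $F$ may be real and smooth, or holomorphic, and all considerations are local. Our aim is to give a simple reason why, for $d=4$, half-flatness forces (\ref{F}) to be a Monge-Amp\`ere equation.

%%%%%%%%%%%%%%%%
\subsection{The problem and the main result}\label{sec:form}

For $p\in\mathbb C^d$ let
$$
L_p=\sum_{\alpha\le\beta}p_\alpha p_\beta\,\frac{\partial}{\partial u_{\alpha\beta}}
$$
be the derivative with respect to $U$ in the direction of the rank one matrix $pp^T$. The symbol of (\ref{F}) is the quadratic form
$$
Q(p)=L_pF=g^{\alpha\beta}p_\alpha p_\beta .
$$
The equation is called {\it non-degenerate} if $\det(g^{\alpha\beta})\ne0$ wherever $F=0$. The inverse matrix $g=(g_{\alpha\beta})$ then defines a conformal structure $[g]$ on each solution, which does not depend on the choice of the defining function $F$. In 4D this structure is {\it half-flat} if one of the two halves $W_\pm$ of its Weyl tensor vanishes. The equation is of {\it Monge-Amp\`ere type} if, up to a non-vanishing factor, $F$ is a linear combination of minors of $U$ (the constant $1$ included) with coefficients depending on $x,u,Du$.

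We will prove the main result of \cite{BFKN}.

\begin{theorem}\label{T1}
Let (\ref{F}) be a non-degenerate equation in dimension $d=4$. If $[g]$ is half-flat on every solution, then the equation is of Monge-Amp\`ere type.
\end{theorem}

The original proof extends the work \cite{FKN} on equations $F(D^2u)=0$. It computes in Mathematica the coefficients of $W_-$ at the fourth-order derivatives of $u$, obtains 30 relations, and finds by elimination that they imply a certain list of 25 relations. That this list characterises Monge-Amp\`ere equations is a separate theorem, quoted from \cite{FKN}, where it is proved using the formal theory of PDEs and representation theory. We are not aware of another proof of Theorem~\ref{T1}.

From \cite{BFKN} we keep the idea of looking only at the fourth-order derivatives. The new observation is that one variation of these derivatives, tested on one curvature component, is enough. The resulting condition is then integrated directly. The argument uses textbook facts only, and works in every signature.

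\medskip

\noindent{\bf Remark 1.}
As in the proof of \cite{BFKN}, and as in \cite{CK}, `on every solution' means `by virtue of the equation and its differential consequences'. Since the Weyl tensor at $x=0$ depends on the 4-jet of $u$, the hypothesis at this point concerns all 4-jets with $F(j^2u)=O(|x|^3)$. We call these {\it 4-jets of solutions}. For analytic $F$ they are exactly the 4-jets of actual local solutions, by the Cauchy-Kovalevskaya theorem. We allow the vanishing half of the Weyl tensor to depend on the solution.

\medskip

Section~\ref{sec:ex} illustrates the method, and Section~\ref{sec:proof} contains the complete proof. In Section~\ref{sec:frozen} we recover a refinement of Theorem~\ref{T1} noted in \cite{BFKN}. The classification results of that paper, and its theorem on degenerate equations in dimensions $d>4$, are not discussed here.

%%%%%%%%%%%%%%%%
\subsection{Complete exceptionality and the Monge-Amp\`ere property}\label{sec:MA}

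Equation (\ref{F}) is {\it completely exceptional} if, at each of its points and for all $p\in\mathbb C^d$,
\begin{equation}\label{CE}
L_pF=0\quad\Longrightarrow\quad L_p^2F=0 .
\end{equation}
This notion originates in the work of Lax and Boillat on nonlinear waves; its formulation through symbols can be found in \cite{GMM}. The first step of the proof is the only one that involves curvature.

\begin{proposition}\label{P1}
Under the assumptions of Theorem \ref{T1}, the equation is completely exceptional.
\end{proposition}

A linear change of the variables $x$ preserves half-flatness and, by the Cauchy-Binet formula, the span of the minors. After such a change we have $g^{11}\neq0$, so we may take
\begin{equation}\label{ev}
F=u_{11}-f(x,u,Du,u_{1i},u_{ij}),\qquad i,j\in\{2,\dots,d\}.
\end{equation}
In this form the equation can be solved recursively for the derivatives of $u_{11}$, so that every point of it extends to a 4-jet of a solution. The other two steps hold for any $d\ge2$.

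\begin{proposition}\label{P2}
If (\ref{ev}) is non-degenerate and completely exceptional, then, with $x,u,Du$ regarded as parameters,
$$
\theta=\frac12\sum_{i,j=2}^d f_{u_{1i}u_{1j}}\,du_{ij}
$$
is a closed 1-form in the variables $u_{ij}$ alone. With $\mu=\exp\int\theta$, the function $P=\mu F$ satisfies $L_p^2P=0$ identically in $U$ and $p$.
\end{proposition}

\begin{proposition}\label{P3}
A function $P(U)$ on a ball in the space of symmetric matrices which satisfies $L_p^2P=0$ for all $p$ is a linear combination of minors of $U$.
\end{proposition}

The link between complete exceptionality and Monge-Amp\`ere equations, which these two propositions provide, is known: see Boillat \cite{Boillat}, Donato, Ramgulam and Rogers \cite{DRR}, and the later treatments \cite{GMM,FKN}. Proposition~\ref{P3} is also known \cite{GMM,FKN}, and is closely related to the description of null Lagrangians \cite{BCO}. We give elementary proofs of both, so that none of these results is needed.

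%%%%%%%%%%%%%%%%
\subsection{Half-flatness and null planes}\label{sec:conf}

We recall the standard facts behind the twistor construction \cite{Penrose}. In a complexified tangent space of a 4D conformal structure, the totally null 2-planes $\langle X,Y\rangle$ form two families: $\alpha$-planes, for which $X\wedge Y$ is self-dual, and $\beta$-planes, for which it is anti-self-dual. Each such plane is its own orthogonal complement, and each nonzero null vector lies in exactly one plane of each family.

Every term in the difference of $R(X,Y,X,Y)$ and $W(X,Y,X,Y)$, where $R$ is the Riemann tensor, contains a factor $g(X,X)$, $g(X,Y)$ or $g(Y,Y)$. Therefore
\begin{equation}\label{null}
W_-=0\quad\Longrightarrow\quad R(X,Y,X,Y)=0\ \text{ for every $\beta$-plane }\langle X,Y\rangle .
\end{equation}
We also need the coordinate formula for this component. For constant vectors $X,Y$,
\begin{equation}\label{Riem}
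R(X,Y,X,Y)=\partial_X\partial_Y\,g(X,Y)-\tfrac12\,\partial_X^2\,g(Y,Y)-\tfrac12\,\partial_Y^2\,g(X,X)+\dots,
\end{equation}
where the omitted terms involve only $g$ and its first derivatives.

Calderbank and Kruglikov \cite{CK} proved that a non-degenerate equation in 4D which is integrable by a non-degenerate dispersionless Lax pair is half-flat on every solution. As pointed out in \cite{BFKN}, Theorem~\ref{T1} thus shows that all such equations are of Monge-Amp\`ere type.

%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:ex}

The following two examples are not used in the proofs.

\subsection{The second heavenly equation}

For Pleba\'nski's equation \cite{Plebanski}, with $F=u_{13}+u_{24}+u_{11}u_{22}-u_{12}^2$, we have
$$
L_pL_qF=(p_1q_2-p_2q_1)^2 .
$$
This vanishes when $p$ and $q$ lie in the same null plane of the family
$$
p_2=\kappa p_1,\qquad p_3+\kappa p_4+(u_{22}-2\kappa u_{12}+\kappa^2u_{11})\,p_1=0 .
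$$
The proof of Proposition~\ref{P1} shows that every half-flat equation behaves in this way. Solving for $u_{11}$ gives $f=(u_{12}^2-u_{13}-u_{24})/u_{22}$. Then $\theta=du_{22}/u_{22}$, and the factor $\mu=u_{22}$ restores the Monge-Amp\`ere form.

\subsection{The general heavenly equation}

For $F=c_1u_{12}u_{34}+c_2u_{13}u_{24}+c_3u_{14}u_{23}$ we have
$$
L_p^2F=2(c_1+c_2+c_3)\,p_1p_2p_3p_4 .
$$
A non-degenerate quadric is not contained in a union of hyperplanes, so (\ref{CE}) reduces to $c_1+c_2+c_3=0$. This is the constraint that defines the general heavenly equation \cite{Schief}.

%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{sec:proof}

\begin{Proof}{Proof of Proposition \ref{P1}.}
Fix a point of the equation, lying over $x=0$ say, and a 4-jet $u$ of a solution through it. Identify vectors and covectors by means of $g(0)$. Let $H$ be the space of homogeneous quartic polynomials $v(x)$ with $g^{\alpha\beta}(0)\,v_{\alpha\beta}=0$. When $u$ is replaced by $u+v$, any function $\Phi(j^2u)$ receives the increment
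\begin{equation}\label{incr}
\sum_{\alpha\le\beta}\frac{\partial\Phi}{\partial u_{\alpha\beta}}\Big|_{x=0}\,v_{\alpha\beta}(x)+O(|x|^3).
\end{equation}
Taking $\Phi=F$, we see that $u+v$ is again a 4-jet of a solution for all $v\in H$. Taking $\Phi=g_{\alpha\beta}$, we see that the 1-jet of $g$ at the origin is unchanged, while the second derivatives change linearly in $v$. Hence the increment $\dot R_v$ of the curvature at the origin is linear in $v$, and $W_\pm$ are affine functions on $H$.

At each $v$ one of $W_\pm$ vanishes. Since $H$ is not a union of two proper affine subspaces, one of them vanishes on all of $H$, and we choose the orientation so that it is $W_-$. By (\ref{null}),
\begin{equation}\label{Rdot}
\dot R_v(X,Y,X,Y)=0\quad\text{for every $\beta$-plane }\langle X,Y\rangle .
\end{equation}
In the real case this identity extends by linearity to complex $v$.

Now let $p\ne0$ satisfy $Q(p)=0$, and take
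$$
v=\tfrac1{12}(p\cdot x)^4,\qquad v_{\alpha\beta}=(p\cdot x)^2p_\alpha p_\beta ,
$$
so that $g^{\alpha\beta}(0)\,v_{\alpha\beta}=0$. By (\ref{incr}), the increment of $Q(q)=L_qF$ is $(p\cdot x)^2L_pL_qF$ to second order in $x$. Inverting the matrix, we find that the increment of $g(q,q)$ is $-(p\cdot x)^2L_pL_qF$, for every vector $q$.

Choose $q$ in the $\alpha$-plane through $p$, not proportional to $p$, and let $\langle X,q\rangle$ be the $\beta$-plane through $q$. Then $g(p,q)=0$. Also $g(p,X)\ne0$: otherwise $p$ would be orthogonal to this $\beta$-plane, hence would lie in it, and the two planes would coincide. As $\partial_q(p\cdot x)=0$, only the second term of (\ref{Riem}) contributes to (\ref{Rdot}) with $Y=q$, and we obtain
$$
0=\dot R_v(X,q,X,q)=g(p,X)^2\,L_pL_qF .
$$
Thus $L_pL_qF=0$. Letting $q\to p$ gives $L_p^2F=0$.
\end{Proof}

\begin{Proof}{Proof of Proposition \ref{P2}.}
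Write $p=(\lambda,\xi)$ with $\xi=(\xi_2,\dots,\xi_d)$. Then
$$
L_p=\lambda^2\frac{\partial}{\partial u_{11}}+\lambda S_\xi+T_\xi,\qquad
S_\xi=\sum_i\xi_i\frac{\partial}{\partial u_{1i}},\qquad
T_\xi=\sum_{i\le j}\xi_i\xi_j\frac{\partial}{\partial u_{ij}} .
$$
Denote the commuting derivatives $S_\xi$, $T_\xi$ by subscripts $s$, $t$, so that
$$
Q=\lambda^2-\lambda f_s-f_t,\qquad -L_p^2F=\lambda^2f_{ss}+2\lambda f_{st}+f_{tt}.
$$
Neither expression contains $u_{11}$, so (\ref{CE}) also holds off the equation. Put $A=(\frac12f_{u_{1i}u_{1j}})$ and $a=\xi^TA\xi$.

The discriminant $\Delta=f_s^2+4f_t$ is, at every point, a nonzero polynomial in $\xi$, since otherwise $Q=(\lambda-\frac12f_s)^2$ would have rank one. Where $\Delta\neq0$, the two distinct roots $\lambda$ of $Q$ are roots of $L_p^2F$. Hence $L_p^2F=-2aQ$, that is,
\begin{equation}\label{2D}
f_{ss}=2a,\qquad f_{st}=-af_s,\qquad f_{tt}=-2af_t .
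\end{equation}
By continuity this holds for all $\xi$. The identities $(f_{ss})_t=(f_{st})_s$ and $(f_{st})_t=(f_{tt})_s$ become
$$
2(a_t+a^2)=-a_sf_s,\qquad (a_t+a^2)f_s=2a_sf_t .
$$
They give $a_s\Delta=0$, and therefore, for all $\xi$,
\begin{equation}\label{a}
a_s=0,\qquad a_t+a^2=0 .
\end{equation}
The first equation says that $S_\xi^3f=0$ for all $\xi$. So $f$ is at most quadratic in the variables $u_{1i}$, and $A$ does not depend on them.

To show that $\theta$ is closed, differentiate $f_{st}=-af_s$ with respect to each $u_{1i}$. The result is
$$
C_\xi\,\xi=0,\qquad\text{where}\quad C_\xi=T_\xi A+(\xi^TA\xi)\,A
$$
is a symmetric matrix whose entries are quadratic forms in $\xi$. For $\zeta=\xi+\tau\eta$ the relation $C_\zeta\,\zeta=0$ implies $\xi^TC_\zeta\,\xi=\tau^2\,\eta^TC_\zeta\,\eta$. Comparing the coefficients of $\tau^2$, we get $\xi^TC_\eta\,\xi=\eta^TC_\xi\,\eta$, or
$$
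T_\eta(\xi^TA\xi)=T_\xi(\eta^TA\eta).
$$
Since $\theta(T_\xi)=\xi^TA\xi$, this means $d\theta(T_\xi,T_\eta)=0$. The constant vector fields $T_\xi$ span all directions in the variables $u_{ij}$, so $d\theta=0$.

Finally, $\mu=\exp\int\theta$ satisfies $L_p\mu=a\mu$ and, by (\ref{a}), $L_p^2\mu=(a_t+a^2)\mu=0$. Consequently
$$
L_p^2(\mu F)=2a\mu\,Q+\mu\,L_p^2F=0,
$$
as required.
\end{Proof}

\begin{Proof}{Proof of Proposition \ref{P3}.}
The space of symmetric matrices has a basis consisting of matrices $pp^T$. The function $P$ is affine in each of the corresponding coordinates, so it is a polynomial. Passing to real and imaginary parts of its homogeneous components, we may assume that $P$ is real and homogeneous of degree $k\geq1$.

The norm $(\mathrm{tr}\,U^2)^{1/2}$ induces an inner product on such polynomials. It is invariant under conjugation of $U$ by $O(d)$, and distinct monomials in the $u_{\alpha\beta}$, $\alpha\le\beta$, are orthogonal. The $k\times k$ minors satisfy the hypothesis, because a determinant is affine along rank one directions. So it suffices to prove that $P=0$ if $P$ is orthogonal to all of them. The conditions on $P$ are then $O(d)$-invariant, and by the spectral theorem we need only show that they force $P$ to vanish on diagonal matrices.

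Since $P$ is affine in each $u_{\alpha\alpha}$, its restriction to diagonal matrices is
$$
\sum_{|I|=k}c_I\prod_{\alpha\in I}u_{\alpha\alpha},\qquad I\subset\{1,\dots,d\}.
$$
Fix $I$. A matrix supported in the $I\times I$ block can be written as $U=\sum_{m=1}^k t_me_me_m^T$ with $e_1,\dots,e_k$ an orthonormal basis of $\mathbb R^I$. As a function of $t_1,\dots,t_k$, the value $P(U)$ is homogeneous of degree $k$ and affine in each variable, so it equals $c\,t_1\cdots t_k$. Setting all $t_m=1$ shows that $c=c_I$. Thus on this block $P$ coincides with $c_IM_I$, where $M_I$ is the principal minor. Every monomial of $P-c_IM_I$ therefore contains an entry outside the block, whence $0=\langle P,M_I\rangle=c_I\|M_I\|^2$. So all $c_I$ vanish.
\end{Proof}

\begin{Proof}{Proof of Theorem \ref{T1}.}
Take $F$ in the form (\ref{ev}). By Propositions~\ref{P1} and~\ref{P2} there is a non-vanishing factor $\mu$ with $L_p^2(\mu F)=0$ for all $p$. If $\theta$ is integrated from a fixed base point, $\mu$ depends smoothly (or holomorphically) on the parameters $x,u,Du$. By Proposition~\ref{P3}, $\mu F$ lies in the span of the minors for each value of these parameters, and its coefficients in a fixed basis of minors have the same regularity.
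\end{Proof}

\noindent{\bf Remark 2.}
Eliminating $a$ from (\ref{2D}) leaves a cubic and a quartic identity in $\xi$. For $d=4$ their $10+15$ coefficients are the 25 relations used in \cite{BFKN}. That these relations arise from the two-dimensional ones in this way was observed in \cite{FKN}, in the language of travelling wave reductions. The two-dimensional case of (\ref{a}) appears there as well.

%%%%%%%%%%%%%%%%
\section{Freezing the first jet}\label{sec:frozen}

The computation in \cite{BFKN} also shows that fixing the values of $x,u,Du$ in a half-flat equation produces an integrable equation $F_0(D^2u)=0$. For non-degenerate 4D equations of this form, integrability by hydrodynamic reductions is equivalent to half-flatness \cite{FKN}. The refinement thus amounts to the following statement, which we obtain by scaling.

\begin{proposition}\label{P4}
If (\ref{F}) satisfies the assumptions of Theorem \ref{T1}, then so does the equation $F(x^0,u^0,b,D^2u)=0$ for any fixed 1-jet $(x^0,u^0,b)$.
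\end{proposition}

\begin{Proof}{Proof.}
In (\ref{ev}) substitute $x=x^0+\varepsilon y$ and $u=u^0+\varepsilon\, b\cdot y+\varepsilon^2w(y)$. This gives
$$
w_{11}=f(x^0+\varepsilon y,\ u^0+\varepsilon\, b\cdot y+\varepsilon^2w,\ b+\varepsilon Dw,\ w_{1i},\ w_{ij}).
$$
For $\varepsilon>0$ the substitution preserves the conformal structure, so this equation is half-flat. At $\varepsilon=0$ it is the frozen equation. Eliminate $w_{11}$ and its derivatives, and fix the remaining jet variables. Then $W_\pm$ are continuous in $\varepsilon$. One of them vanishes for each small $\varepsilon>0$, so one of them vanishes at $\varepsilon=0$.
\end{Proof}

%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BCO} J.M. Ball, J.C. Currie, P.J. Olver, Null Lagrangians, weak continuity, and variational problems of arbitrary order, J. Funct. Anal. {\bf 41} (1981) 135--174.

\bibitem{BFKN} S. Berjawi, E.V. Ferapontov, B. Kruglikov, V. Novikov, Second-order PDEs in four dimensions with half-flat conformal structure, Proc. R. Soc. A {\bf 476} (2020); arXiv:2002.00373.

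\bibitem{Boillat} G. Boillat, Sur l'\'equation g\'en\'erale de Monge-Amp\`ere \`a plusieurs variables, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 313} (1991) 805--808.

\bibitem{CK} D.M.J. Calderbank, B. Kruglikov, Integrability via geometry: dispersionless differential equations in three and four dimensions, Comm. Math. Phys. {\bf 382} (2021); arXiv:1612.02753.

\bibitem{DRR} A. Donato, U. Ramgulam, C. Rogers, The $(3+1)$-dimensional Monge-Amp\`ere equation in discontinuity wave theory: application of a reciprocal transformation, Meccanica {\bf 27} (1992) 257--262.

\bibitem{FKN} E.V. Ferapontov, B. Kruglikov, V. Novikov, Integrability of dispersionless Hirota type equations and the symplectic Monge-Amp\`ere property, Int. Math. Res. Not. (2021); arXiv:1707.08070.

\bibitem{GMM} J. Gutt, G. Manno, G. Moreno, Completely exceptional 2nd order PDEs via conformal geometry and BGG resolution, J. Geom. Phys. {\bf 113} (2017); arXiv:1604.08361.

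\bibitem{Penrose} R. Penrose, Nonlinear gravitons and curved twistor theory, Gen. Relativity Gravitation {\bf 7} (1976) 31--52.

\bibitem{Plebanski} J.F. Pleba\'nski, Some solutions of complex Einstein equations, J. Math. Phys. {\bf 16} (1975) 2395--2402.

\bibitem{Schief} W.K. Schief, Self-dual Einstein spaces via a permutability theorem for the Tzitzeica equation, Phys. Lett. A {\bf 223} (1996) 55--62.

\end{thebibliography}

\end{document}
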